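\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[lmargin=2.5cm,rmargin=2.5cm,tmargin=3.5cm,bmargin=2.5cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Ab}{\mathbf A}
\newcommand{\Fb}{\mathbf F}
\newcommand{\ab}{\mathbf a}
\newcommand{\Ot}{\widetilde\Omega}
\newcommand{\E}{\mathrm E}
\newcommand{\dt}[1]{|#1|_{\T}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title[Diamagnetic comparison and the Little-Parks law]{Diamagnetic comparison of magnetic fields and the Little-Parks law in the Ginzburg-Landau model}
\author{Claude}
\date{Autonomous unpublished manuscript}
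\thanks{Mathematics Subject Classification (2020): 35P15, 35Q56, 81Q10}

\begin{document}

\begin{abstract}
We determine all pairs of magnetic fields for which the ground state energy of the first is at most that of the second, for every electric potential. In a planar domain, with holes and Aharonov-Bohm solenoids allowed, this happens exactly when the flux of the first field through each Jordan curve is at least as close to $2\pi\Z$ as the flux of the second. A pointwise inequality then holds, which extends the diamagnetic inequality to two non-zero fields and remains valid with a self-generated field. It follows that half a flux quantum is the exact range in which the energy is monotone for all potentials. In higher dimensions there are only trivial comparisons. As an application we obtain the Little-Parks law for the full Ginzburg-Landau functional, for every sample and every value of the Ginzburg-Landau parameter.
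\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the diamagnetic inequality \cite[Thm.~7.21]{LL}, switching on a magnetic field cannot lower the ground state energy. Making the field stronger can lower it, and the oscillations seen by Little and Parks \cite{LP} are the physical sign of this. Erd\H os \cite{E} studied the comparison of two non-zero fields, after the heat kernel bounds of Loss and Thaller \cite{LT}, and showed by examples that a pointwise larger field need not give a larger energy. Further counterexamples to monotonicity were found for radial fields \cite{FP}, thin rings \cite{HK}, and solenoids or concentrated fields \cite{KP,KS}. Monotonicity is known for the Neumann problem with a large uniform field \cite{FH1}, and at every field strength in the disc \cite{LS}.

We solve the comparison problem in the form that does not depend on the electric potential. A particle can be confined to a thin ring, where its energy is determined by the distance of the enclosed flux to $2\pi\Z$. Our main result is that these rings are the only obstruction. The result also applies to the non-linear model of Kachmar and Pan \cite{KP}, where it gives the shape of the Little-Parks oscillations.

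\subsection{The Ginzburg-Landau model}

We assume the following.
\begin{itemize}
\item $\Omega\subset\R^2$ is open, bounded and connected, with smooth boundary and $m\geq0$ holes. The union of $\Omega$ and its holes is denoted by $\Ot$.
\item $P\subset\Omega$ is a finite set of poles, possibly empty, and $\Omega_*=\Omega\setminus P$.
\item $Q$ consists of $P$ and of one interior point of each hole.
\end{itemize}
A \emph{magnetic field} is a real measure on $\Ot$ of the form
\[
\mu=H\,dx+\sum_{q\in Q}\alpha_q\delta_q\,,\qquad H\in L^\infty(\Omega)\,,
\]
with $H$ extended by zero. Its vector potential is
\[
\Fb_\mu(x)=\frac1{2\pi}\int\frac{(x-y)^\perp}{|x-y|^2}\,d\mu(y)\,,\qquad x^\perp=(-x_2,x_1)\,.
\]
It is continuous on $\overline\Omega\setminus P$ and divergence free, and $\curl\Fb_\mu=\mu$. We use the same notation $\Fb_b$ for a density $b\in L^2(\Ot)$. The map $b\mapsto\Fb_b$ is bounded from $L^2(\Ot)$ to $H^1(\Ot;\R^2)$.

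Let $H^1_\mu$ be the space of $u\in L^2(\Omega;\mathbb C)$ such that $(\nabla-i\Fb_\mu)u\in L^2(\Omega_*)$. For such $u$ one has $|u|\in H^1(\Omega)$, and $H^1_\mu$ embeds in $L^4(\Omega)$ (see \cite[Sec.~2]{KP}). For a real $V\in L^\infty(\Omega)$, the lowest Neumann eigenvalue is
\begin{equation}\label{eq:ev}
\lambda(\mu,V)=\inf\Big\{\int_\Omega\big(|(\nabla-i\Fb_\mu)u|^2+V|u|^2\big)\,dx~:~u\in H^1_\mu,\ \|u\|_{L^2(\Omega)}=1\Big\}.
\end{equation}
For $\kappa>0$, the Ginzburg-Landau functional on $H^1_\mu\times H^1(\Ot;\R^2)$ is
\begin{equation}\label{eq:GL}
\mathcal E_\mu(u,\ab)=\int_\Omega\Big(|(\nabla-i(\Fb_\mu+\ab))u|^2-\kappa^2|u|^2+\frac{\kappa^2}2|u|^4\Big)\,dx+\int_{\Ot}|\curl\ab|^2\,dx\,.
\end{equation}
Its infimum is $\E(\mu;\kappa)$, or simply $\E(\mu)$, and $\E(\mu)\leq0$. Minimizers exist by the direct method, as in \cite[Sec.~3]{KP}. We always take them in the gauge $\ab=\Fb_{\curl\ab}$. A minimizer is \emph{normal} if $u\equiv0$, and \emph{superconducting} otherwise.

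We write $\mu\sim\mu'$ if $\mu-\mu'=2\pi\sum_q n_q\delta_q$ with $n_q\in\Z$. Such fields are related by a gauge transformation, and $\mu$ and $-\mu$ are related by complex conjugation. Finally, we set
\[
\dt{x}={\rm dist}(x,2\pi\Z)\,,\qquad
\Phi(\mu)=\sup_{S\text{ Borel}}|\mu(S)|=\max\big(\mu^+(\Ot),\mu^-(\Ot)\big)\,.
\]
In these units a flux quantum equals $2\pi$.

\subsection{Comparison of two magnetic fields}

\begin{thm}\label{thm:main}
For two magnetic fields $\mu_1$ and $\mu_2$, the following statements are equivalent.
\begin{enumerate}
\item $\lambda(\mu_1,V)\leq\lambda(\mu_2,V)$ for every real $V\in L^\infty(\Omega)$.
\item For every smooth Jordan curve $\gamma\subset\Omega_*$, with interior $D_\gamma$,
\[\dt{\mu_1(D_\gamma)}\leq\dt{\mu_2(D_\gamma)}\,.\]
\item For every $(u,\ab)\in H^1_{\mu_2}\times H^1(\Ot;\R^2)$ there exists $(v,\ab')\in H^1_{\mu_1}\times H^1(\Ot;\R^2)$, with $\ab'=0$ if $\ab=0$, such that almost everywhere
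\begin{equation}\label{eq:pw}
|v|=|u|\,,\qquad|(\nabla-i(\Fb_{\mu_1}+\ab'))v|\leq|(\nabla-i(\Fb_{\mu_2}+\ab))u|\,,\qquad|\curl\ab'|\leq|\curl\ab|\,.
\end{equation}
\end{enumerate}
If they hold, then $\E(\mu_1;\kappa)\leq\E(\mu_2;\kappa)$ for every $\kappa>0$.
\end{thm}

We write $\mu_1\preceq\mu_2$ in this case. For $\mu_1=0$ and $\ab=0$, the choice $v=|u|$ in \eqref{eq:pw} gives the diamagnetic inequality. Since \eqref{eq:pw} is pointwise and preserves the modulus, it also compares Dirichlet and Robin problems, $p$-Laplacians, and energies with any non-linear term depending on $|u|$.

For bounded fields in a simply connected domain, the pairs can be listed.

\begin{corol}\label{corol:list}
Assume that $Q=\emptyset$ and $H_1,H_2\in L^\infty(\Omega)$. Then $H_1\preceq H_2$ if and only if $H_1\in\{0,H_2,-H_2\}$ or the following three conditions hold:
\begin{enumerate}
\item $|H_1|\leq|H_2|$\,;
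\item $H_2$ does not change sign, or $H_1$ is a constant multiple of $H_2$\,;
\item $\Phi(H_2+H_1)\leq2\pi$ and $\Phi(H_2-H_1)\leq2\pi$.
\end{enumerate}
\end{corol}

The next corollary gives the exact range of monotonicity, for every field and every domain.

\begin{corol}\label{corol:mon}
The function $t\mapsto\lambda(t\mu,V)$ is non-decreasing on $[0,1]$ for every real $V\in L^\infty(\Omega)$ if and only if $\Phi(\mu)\leq\pi$.
\end{corol}

Non-trivial comparisons exist only in two dimensions. In the next statement $\lambda(\Ab,V)$ is defined as in \eqref{eq:ev}, with the vector potential $\Ab$.

\begin{thm}\label{thm:3D}
Let $\Omega\subset\R^d$, $d\geq3$, be a bounded smooth domain and let $\Ab_1,\Ab_2\in C(\overline\Omega;\R^d)$. Then $\lambda(\Ab_1,V)\leq\lambda(\Ab_2,V)$ for every real $V\in L^\infty(\Omega)$ if and only if $\Ab_1$ is gauge equivalent to $0$, $\Ab_2$ or $-\Ab_2$.
\end{thm}

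\subsection{Superconductivity below half a flux quantum}

\begin{thm}\label{thm:GL}
Let $\kappa>0$ and let $\mu\neq0$ satisfy $\Phi(\mu)\leq\pi$.
\begin{enumerate}
\item On $[0,1]$, the function $t\mapsto\E(t\mu)$ is continuous, non-decreasing, and concave in the variable $t^2$.
\item If $0<t\leq1$ and $\mathcal E_{t\mu}$ has a superconducting minimizer, then $\E(s\mu)<\E(t\mu)$ for $0\leq s<t$.
\item If $\Phi(\mu)<\pi$, every superconducting minimizer of $\mathcal E_\mu$ has the form $u=|u|e^{i\chi}$ in $\Omega_*$, with $|u|>0$ and $\chi$ single-valued.
\end{enumerate}
\end{thm}

\subsection{The Little-Parks law}

Fix $q\in Q$ and put $\E_{\rm AB}(h)=\E(h\delta_q;\kappa)$. The flux $h$ passes either through a solenoid or through a hole of the sample. For a simply connected sample with $P=\{0\}$, this is the energy introduced in \cite{KP}.

\begin{corol}\label{corol:LP}
The following holds for every $\kappa>0$.
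\begin{enumerate}
\item $\E_{\rm AB}$ is even, $2\pi$-periodic and continuous. On $[0,\pi]$ it is a concave non-decreasing function of $h^2$, and it is strictly increasing as long as it is negative.
\item Either all minimizers are superconducting for all $h$, or there exists $h_c\in(0,\pi]$ such that they are all superconducting for $\dt h<h_c$ and all normal for $\dt h>h_c$.
\item If $h\notin\pi+2\pi\Z$, a superconducting minimizer has no zero in $\Omega_*$. Its winding number around $q$ is the integer nearest to $h/2\pi$.
\end{enumerate}
Moreover, $\kappa_c(h)=\inf\{\kappa>0:\E(h\delta_q;\kappa)<0\}$ is non-decreasing on $[0,\pi]$.
\end{corol}

\subsubsection*{Discussion of the results}

Kachmar and Pan \cite{KP} proved that $\E_{\rm AB}$ is periodic. For small $\kappa$, they showed that the sample is superconducting at even multiples of $\pi$ and normal at odd multiples. Corollary~\ref{corol:LP} describes the minimizers at the intermediate fluxes and for all $\kappa$. In particular, the sample leaves and re-enters the superconducting phase at most once per period.

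For the linear problem with one hole, the energy is largest at half flux by \cite{HOOO}. Monotonicity on $[0,\pi]$ and the absence of zeros were obtained in \cite{HHN} under a reflection symmetry. At half flux, nodal lines can occur \cite{BR,HOOO}. On graphs, the determinant formula of Forman and Kenyon \cite{F,Ke} involves the field only through the numbers $2-2\cos(\text{flux})$ of simple cycles, which is a discrete relative of condition (2) in Theorem~\ref{thm:main}.

Theorem~\ref{thm:main} also gives information on the fields $\mu_h=h(\delta_q+\beta\,dx)$ that were proposed in \cite{KP} as a model for the background of the oscillations. Let $\beta\geq0$ and $\epsilon=\int\beta$. If $0\leq\mu_1\leq\mu_2$ and $\mu_2(\Ot)\leq\pi$, then $\mu_1\preceq\mu_2$. Hence, for each integer $k\geq0$, the energy $\E(\mu_h)$ is non-decreasing in the range $2k\pi\leq h\leq(2k+1)\pi/(1+\epsilon)$. For $k\geq1$ it also satisfies $\E(\mu_{h-2\pi})\leq\E(\mu_h)$ there.

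The necessity part of Theorem~\ref{thm:main} concerns all potentials at once. For the single potential $V=0$ and a uniform field, L\'ena and Sundqvist \cite{LS} ask whether monotonicity holds at every strength in every simply connected domain. We do not settle that question beyond half a flux quantum.

The proof of Theorem~\ref{thm:main} has two parts. In Section~\ref{sec:unw} we remove all the vortices of a configuration while decreasing its velocity pointwise. The tools are the co-area formula and the Hahn-Banach theorem, in the spirit of minimal connections \cite{ABL,BCL} and of the continuous max-flow min-cut theorem \cite{St}. In Section~\ref{sec:loops} we show that condition (2) either makes this construction applicable or forces $\mu_1\sim\pm\mu_2$. Confinement to a ring is the mechanism behind the counterexamples quoted above.

\section{Unwinding the phase}\label{sec:unw}

\subsection{Admissible pairs}

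Let $O\subset\Omega_*$ be open. We use the real test functions
\[
\mathcal T(O)=\{\psi\in C_c^\infty(\Ot)~:~\supp\nabla\psi\subset O\}\,.
\]
A \emph{pair} is an element $Z=(W,b)$ of $L^2_{\rm loc}(O;\R^2)\times L^2(\Ot)$. With $\nabla^\perp=(-\partial_2,\partial_1)$, we put
\[
\ell_Z(\psi)=\int_OW\cdot\nabla^\perp\psi\,dx-\int_{\Ot}b\,\psi\,dx\,.
\]
For $e\in C^1(O;\mathbb S^1)$, let $\omega_e={\rm Im}(\bar e\nabla e)$. Its circulation along any closed curve in $O$ lies in $2\pi\Z$.

\begin{defn}
A pair $Z$ is \emph{admissible} for $\mu$ if there exists $e\in C^1(O;\mathbb S^1)$ such that
\begin{equation}\label{eq:adm}
\ell_Z(\psi)=\int\psi\,d\mu+\int_O\omega_e\cdot\nabla^\perp\psi\,dx\qquad\big(\psi\in\mathcal T(O)\big)\,.
\end{equation}
It is \emph{unwound} for $\mu$ if this holds with $e=1$.
\end{defn}

Let $u\in H^1_\mu\cap C^1(\Omega_*)$ and $\ab\in H^1(\Ot;\R^2)$. Put $R=|u|$, $O=\{R>0\}$ and $e=u/R$. An integration by parts shows that
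\begin{equation}\label{eq:pair}
Z=(W,b)=(\omega_e-\Fb_\mu-\ab,\ \curl\ab)
\end{equation}
satisfies \eqref{eq:adm}. Moreover, almost everywhere in $\Omega$,
\begin{equation}\label{eq:polar}
|(\nabla-i(\Fb_\mu+\ab))u|^2=|\nabla R|^2+R^2|W|^2\,,
\end{equation}
where $RW=0$ outside $O$. Consequently $\mathcal E_\mu(u,\ab)=\mathcal S(R)+\|Z\|_R^2$, where
\[
\mathcal S(R)=\int_\Omega\Big(|\nabla R|^2-\kappa^2R^2+\frac{\kappa^2}2R^4\Big)\,dx\,,\qquad
\|Z\|_R^2=\int_OR^2|W|^2\,dx+\int_{\Ot}b^2\,dx\,.
\]
In the other direction, an unwound pair determines a configuration.

\begin{lem}\label{lem:rec}
Let $R\in H^1(\Omega)\cap C(\Omega_*)$ be non-negative and $O=\{R>0\}$. Let $Z=(W,b)$ be unwound for $\mu$, with $\|Z\|_R<+\infty$, and put $\ab=\Fb_b$. Then there exists $u\in H^1_\mu$ with $|u|=R$ such that \eqref{eq:polar} holds.
\end{lem}

\begin{proof}
The field $X=W+\Fb_\mu+\ab$ satisfies $\int X\cdot\nabla^\perp\psi=0$ for all $\psi\in\mathcal T(O)$. Every divergence free field in $C_c^\infty(O;\R^2)$ equals $\nabla^\perp\psi$ for some $\psi\in C_c^\infty(\R^2)$. Since $\R^2\setminus\Ot$ is connected and unbounded, $\psi$ vanishes near it, so $\psi\in\mathcal T(O)$. Thus $X$ is orthogonal to all these fields. By de Rham's theorem \cite[Ch.~I, \S1]{T}, $X=\nabla\chi$ for a real $\chi\in H^1_{\rm loc}(O)$.

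Put $u=Re^{i\chi}$ in $O$ and $u=0$ elsewhere. For $\delta>0$, the function $u_\delta=(R-\delta)_+e^{i\chi}$ vanishes near each point of $\Omega_*\setminus O$, so it belongs to $H^1_{\rm loc}(\Omega_*)$. As $\delta\to0$, dominated convergence gives $u_\delta\to u$ in $L^4(\Omega)$ and
\[
(\nabla-i(\Fb_\mu+\ab))u_\delta\to\mathbf 1_O\,(\nabla R+iRW)e^{i\chi}\quad\text{in }L^2(\Omega)\,.
\]
This proves \eqref{eq:polar}. Since $\ab u\in L^2(\Omega)$, we also get $u\in H^1_\mu$.
\end{proof}

\subsection{Pointwise domination}

In the rest of this section we assume that
\begin{equation}\label{eq:cut}
|\mu_1(S)|\leq\dt{\mu_2(S)}\quad\text{for every Borel set }S\subset\Ot\,.
\end{equation}
Note the ordinary absolute value on the left. If $\Phi(\mu)\leq\pi$, then \eqref{eq:cut} holds with $\mu_1=\mu_2=\mu$.

\begin{prop}\label{prop:dom}
Assume \eqref{eq:cut}. If $(W,b)$ is admissible for $\mu_2$, there exists a pair $(W',b')$, unwound for $\mu_1$, with $|W'|\leq|W|$ and $|b'|\leq|b|$ almost everywhere.
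\end{prop}

\begin{proof}
Fix $\psi\in\mathcal T(O)$ and let $S_t=\{\psi>t\}$ for $t>0$. Given $G\in C_c^\infty(0,+\infty)$, the function $x\mapsto\int_0^{\psi(x)}G(t)\,dt$ belongs to $\mathcal T(O)$. We insert it in \eqref{eq:adm} and use the co-area formula. Since $G$ is arbitrary, for almost every $t>0$,
\[
\int_{\{\psi=t\}}(W-\omega_e)\cdot\frac{\nabla^\perp\psi}{|\nabla\psi|}\,ds=\mu_2(S_t)+\int_{S_t}b\,dx\,.
\]
By Sard's theorem, almost every level set is a finite union of smooth closed curves in $O$. So the contribution of $\omega_e$ lies in $2\pi\Z$, and \eqref{eq:cut} gives
\[
|\mu_1(S_t)|\leq\dt{\mu_2(S_t)}\leq\int_{\{\psi=t\}}|W|\,ds+\int_{S_t}|b|\,dx\,.
\]
We integrate over $t>0$, do the same for $-\psi$, and add the results. This yields
\[
\Big|\int\psi\,d\mu_1\Big|\leq\int_O|W|\,|\nabla^\perp\psi|\,dx+\int_{\Ot}|b|\,|\psi|\,dx\,.
\]
Hence $\big(|W|\nabla^\perp\psi,\,|b|\psi\big)\mapsto\int\psi\,d\mu_1$ is a well-defined linear form of norm at most $1$ on a subspace of $L^1(O;\R^2)\oplus L^1(\Ot)$. By the Hahn-Banach theorem, it is represented by a vector field $\xi$ and a function $\eta$ with $|\xi|\leq1$ and $|\eta|\leq1$. We take $W'=|W|\xi$ and $b'=-|b|\eta$.
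\end{proof}

\begin{prop}\label{prop:pw}
Condition \eqref{eq:cut} implies statement {\rm(3)} of Theorem~\ref{thm:main}.
\end{prop}

\begin{proof}
If $u\in C^1(\Omega_*)$, apply Proposition~\ref{prop:dom} to the pair \eqref{eq:pair}, and then Lemma~\ref{lem:rec}. We obtain \eqref{eq:pw} with $\ab'=\Fb_{b'}$, which vanishes if $\ab=0$.

Since $\Fb_{\mu_2}$ is locally bounded in $\Omega_*$, the Meyers-Serrin argument shows that $H^1_{\mu_2}\cap C^\infty(\Omega_*)$ is dense in $H^1_{\mu_2}$. For general $u$, let $u_n\to u$ be such an approximation, and let $(v_n,\Fb_{b_n})$ be the configuration obtained from $(u_n,\ab)$. Then $u_n\to u$ in $L^4(\Omega)$, we have $|b_n|\leq|\curl\ab|$, and $(v_n)$ is bounded in $H^1_{\mu_1}$.

Along a subsequence, $b_n\rightharpoonup b'$ in $L^2(\Ot)$, so $\Fb_{b_n}\to\ab':=\Fb_{b'}$ in $L^4(\Ot)$. By local compactness we may also assume that $v_n\to v$ almost everywhere. Since $|v_n|=|u_n|$, we get $|v|=|u|$ and $v_n\to v$ in $L^4(\Omega)$. Therefore
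\[
(\nabla-i(\Fb_{\mu_1}+\Fb_{b_n}))v_n\rightharpoonup(\nabla-i(\Fb_{\mu_1}+\ab'))v\quad\text{in }L^2(\Omega)\,.
\]
The $L^2$ norm on any measurable set is weakly lower semicontinuous. So both inequalities in \eqref{eq:pw} pass to the limit.
\end{proof}

\section{Fluxes through closed curves}\label{sec:loops}

\subsection{Confinement to a ring}

The next lemma covers both the planar setting and that of Theorem~\ref{thm:3D}, where we put $\Omega_*=\Omega$.

\begin{lem}\label{lem:ring}
Let $\gamma\subset\Omega_*$ be a smooth simple closed curve of length $L$. There exist potentials $V_\eta\in L^\infty(\Omega)$, depending only on $\gamma$ and $\eta>0$, such that for every vector potential $\Ab$ under consideration,
\[
\lim_{\eta\to0}\lambda(\Ab,V_\eta)=\Lambda:=L^{-2}\,\Big|\oint_\gamma\Ab\cdot dx\Big|_{\T}^2\,.
\]
\end{lem}

\begin{proof}
Use tubular coordinates $(s,y)$ near $\gamma$, with $y\in\R^{d-1}$, and let $T_\eta=\{|y|<\eta\}$. Choose a smooth function $R$ with values in $[\eta^2,1]$, which depends only on $|y|$ in $T_\eta$, equals $1$ in $T_{\eta/4}$, and equals $\eta^2$ outside $T_{\eta/2}$. Put
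\[
V_\eta=\frac{\Delta R}R+\eta^{-1}\mathbf 1_{\Omega\setminus T_\eta}\,.
\]
For $u=Rv$, an integration by parts gives
\[
\int_\Omega\big(|(\nabla-i\Ab)u|^2+V_\eta|u|^2\big)\,dx=\int_\Omega R^2|(\nabla-i\Ab)v|^2\,dx+\eta^{-1}\int_{\Omega\setminus T_\eta}R^2|v|^2\,dx\,.
\]

By Fourier series, $\Lambda$ is the lowest eigenvalue of the magnetic Laplacian on $\gamma$. As $\eta\to0$, the lengths and circulations of the curves $\{y={\rm const}\}$ in $T_\eta$ converge uniformly to those of $\gamma$, and the Jacobian of the coordinates tends to $1$. Since $R$ is constant on each of these curves, $\lambda(\Ab,V_\eta)\geq\min(\eta^{-1},\Lambda-o(1))$.

For the upper bound, let $\epsilon>0$. The ground state on $\gamma$ has constant modulus. By prescribing its normal derivatives and approximating, we find a smooth function $v_0$ near $\gamma$ with $|v_0|=1$ and $|(\nabla-i\Ab)v_0|^2<\Lambda+\epsilon$ on $\gamma$. This inequality then holds in $T_\eta$ for small $\eta$. Take $v=\zeta v_0$, where the cut-off $\zeta$ equals $1$ in $T_{\eta/2}$, is supported in $T_\eta$, and satisfies $|\nabla\zeta|\leq C/\eta$. The set $T_\eta\setminus T_{\eta/2}$ contributes $O(\eta^{d+1})$ to the energy, whereas $\|Rv\|^2_{L^2}\geq c\eta^{d-1}$. Thus $\limsup_{\eta\to0}\lambda(\Ab,V_\eta)\leq\Lambda+\epsilon$.
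\end{proof}

\subsection{From Jordan curves to Borel sets}

\begin{lem}\label{lem:borel}
Statement {\rm(2)} of Theorem~\ref{thm:main} implies that $\dt{\mu_1(S)}\leq\dt{\mu_2(S)}$ for every Borel set $S\subset\Ot$.
\end{lem}

\begin{proof}
Approximate $S\cap\Omega_*$ in Lebesgue measure by a finite union of disjoint closed discs in $\Omega_*$. Add a small closed disc around each pole in $S$, and a slight enlargement of each hole whose marked point lies in $S$. We can keep all these closed Jordan domains disjoint. Their complement in $\Omega_*$ is connected, so they can be joined into a tree by disjoint arcs in that complement. A thin neighborhood of the resulting set is bounded by a smooth Jordan curve $\gamma\subset\Omega_*$. We have $D_\gamma\cap Q=S\cap Q$, and $\Omega\cap(D_\gamma\triangle S)$ has arbitrarily small area. So $\mu_j(D_\gamma)$ is arbitrarily close to $\mu_j(S)$ for $j=1,2$.
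\end{proof}

\subsection{A rigidity alternative}

\begin{lem}\label{lem:alt}
Assume that $\dt{\mu_1(S)}\leq\dt{\mu_2(S)}$ for every Borel set $S\subset\Ot$. Then either $\mu_1\sim\pm\mu_2$, or there exists $\mu_1'\sim\mu_1$ such that $\mu_1'$ and $\mu_2$ satisfy \eqref{eq:cut}.
\end{lem}

\begin{proof}
Add a point $\infty$ to $\Ot$ and give it the mass $-\mu_j(\Ot)$, for $j=1,2$. Let $\beta$ and $\alpha$ be the extensions of $\mu_1$ and $\mu_2$, with values in $\T=\R/2\pi\Z$. Both have total mass zero, so $\dt{\beta(S)}\leq\dt{\alpha(S)}$ for all Borel subsets of $\Ot\cup\{\infty\}$.

It suffices to show that either $\alpha=\pm\beta$, or $\beta$ has a finitely additive lift with values in $[-\pi,\pi]$. Indeed, a subset of $\Ot\setminus Q$ can be split into pieces of arbitrarily small area. In the first case this gives $\mu_1\sim\pm\mu_2$. In the second it shows that the lift agrees with $\mu_1$ outside $Q$. The lift then restricts to a field $\mu_1'\sim\mu_1$ with $|\mu_1'(S)|=\dt{\mu_1(S)}$.

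\medskip\noindent{\bf Case 1.} {\it No set has $\beta$-mass $\pi$.}

If the lift of $\beta$ to $(-\pi,\pi)$ is additive, we are done. Otherwise, after possibly changing the sign of $\beta$, there is a partition $S_1,S_2,S_3$ of the whole space with
\[
\beta(S_j)=b_j\in(0,\pi)\,,\qquad b_1+b_2+b_3=2\pi\,.
\]
The mutual distances of the points $0$, $\alpha(S_1)$, $\alpha(S_1\cup S_2)$ of $\T$ are the numbers $\dt{\alpha(S_j)}\geq b_j$. The mutual distances of three points of $\T$ add up to at most $2\pi$, so $\alpha(S_j)=\pm b_j$. The three signs agree, because $\sum\alpha(S_j)=0$ and $2b_j\neq0$ in $\T$. We may take them to be positive.

Let $T\subset S_1$, $x=\beta(T)$ and $y=\alpha(T)$. The hypothesis for the sets $T$, $S_1\setminus T$ and $(S_1\setminus T)\cup S_2$ reads
\[
\dt{x-p}\leq\dt{y-p}\quad\text{for }p\in\{0,\,b_1,\,b_1+b_2\}\,.
\]
If $x\neq y$, the points $p$ with this property form a closed half circle. Our three points lie in no closed half circle, since all their gaps are smaller than $\pi$. Hence $x=y$. The same argument applies in $S_2$ and $S_3$, so $\alpha=\beta$.

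\medskip\noindent{\bf Case 2.} {\it Some set $S_0$ has $\beta(S_0)=\pi$.}

Then $\alpha(S_0)=\pi$, and both measures give mass $\pi$ to the complement $S_0^c$. For $T\subset S_0$, apply the hypothesis to $T$ and to $S_0\setminus T$. Since $\dt x+\dt{\pi-x}=\pi$, both inequalities are equalities, so $\alpha(T)=\pm\beta(T)$.

The sign can be chosen independently of $T\subset S_0$. Otherwise $\alpha+\beta$ is non-zero on some $T_1$ and $\alpha-\beta$ is non-zero on some $T_2$. Passing to two of the sets $T_1\cap T_2$, $T_1\setminus T_2$, $T_2\setminus T_1$, we may assume that $T_1$ and $T_2$ are disjoint. Then neither $\alpha+\beta$ nor $\alpha-\beta$ vanishes on $T_1\cup T_2$, which is impossible. The same holds in $S_0^c$.

If one sign works in both $S_0$ and $S_0^c$, then $\alpha=\pm\beta$. Suppose not. Then each of $S_0$ and $S_0^c$ has a subset on which $\sin\beta\neq0$. For $T\subset S_0$ and $T'\subset S_0^c$, the hypothesis for $T\cup T'$ becomes
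\[
\dt{\beta(T)+\beta(T')}\leq\dt{\beta(T)-\beta(T')}\,,\quad\text{that is,}\quad\sin\beta(T)\,\sin\beta(T')\leq0\,.
\]
After possibly exchanging $S_0$ and $S_0^c$, we can therefore lift $\beta$ to $[0,\pi]$ on the subsets of $S_0$, and to $[-\pi,0]$ on the subsets of $S_0^c$.

The lift in $S_0$ can fail to be additive only if two disjoint sets $T_1,T_2\subset S_0$ both have mass $\pi$. Suppose they do, and take $T\subset S_0$ with mass in $(0,\pi)$. One of the sets $T\cap T_1$, $T\cap T_2$, $T\setminus(T_1\cup T_2)$ also has mass in $(0,\pi)$, and it is disjoint from some $T_j$. Its union with $T_j$ has $\sin\beta<0$, a contradiction. So the lift is additive in $S_0$, and likewise in $S_0^c$. The sum of the two lifts takes its values in $[-\pi,\pi]$.
\end{proof}

\section{Minimizers below half a flux quantum}

\subsection{The cost of a vortex}

\begin{prop}\label{prop:cost}
Let $0<\theta<1$ and $\Phi(\mu)\leq\theta\pi$. Let $u\in H^1_\mu\cap C^1(\Omega_*)$, $\ab\in H^1(\Ot;\R^2)$, $O=\{u\neq0\}$ and $e=u/|u|$. Then, for every $\psi\in\mathcal T(O)$,
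\begin{equation}\label{eq:cost}
(1-\theta)\Big(\int_O\omega_e\cdot\nabla^\perp\psi\,dx\Big)^2\leq\big(\mathcal E_\mu(u,\ab)-\E(\mu)\big)\Big(\int_O\frac{|\nabla\psi|^2}{|u|^2}\,dx+\int_{\Ot}\psi^2\,dx\Big).
\end{equation}
\end{prop}

\begin{proof}
Let $R=|u|$ and let $Z$ be the pair \eqref{eq:pair}. In the Hilbert space with norm $\|\cdot\|_R$, the pairs that are unwound for $\mu$ form a closed affine subspace. It is non-empty by Proposition~\ref{prop:dom}. Let $Z_0$ be its element of least norm, and put $Y=Z-Z_0$.

The pair $\theta^{-1}Z_0+Y$ is admissible for $\mu/\theta$, and $\Phi(\mu/\theta)\leq\pi$. By Proposition~\ref{prop:dom}, it dominates a pair $Z'$ that is unwound for $\mu/\theta$. Then $\theta Z'$ is unwound for $\mu$, so
\[
\|\theta^{-1}Z_0\|_R\leq\|Z'\|_R\leq\|\theta^{-1}Z_0+Y\|_R\,.
\]
Expanding the squares gives $2\langle Z_0,Y\rangle_R\geq-\theta\|Y\|_R^2$. By Lemma~\ref{lem:rec}, $\E(\mu)\leq\mathcal S(R)+\|Z_0\|_R^2$. Consequently
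\[
\mathcal E_\mu(u,\ab)-\E(\mu)\geq\|Z_0+Y\|_R^2-\|Z_0\|_R^2\geq(1-\theta)\|Y\|_R^2\,.
\]
Finally, $\ell_Y(\psi)=\int\omega_e\cdot\nabla^\perp\psi$, and the Cauchy-Schwarz inequality gives \eqref{eq:cost}.
\end{proof}

\subsection{Absence of zeros}

Let $(u,\ab)$ be a minimizer. By the Euler-Lagrange equation for $\ab$, the gradient of $\curl\ab$ is bounded by $|u|\,|(\nabla-i(\Fb_\mu+\ab))u|\in L^{4/3}$. So $\curl\ab\in L^4(\Ot)$ and $\ab$ is continuous. Elliptic regularity then gives $u\in W^{2,s}_{\rm loc}(\Omega_*)$ for all $s<+\infty$. In particular $u\in C^1(\Omega_*)$, and locally $|\Delta u|\leq C(|\nabla u|+|u|)$.

We use the Hartman-Wintner theorem for this inequality (see \cite{HW}, and \cite[Ch.~3]{DHT} for vector-valued functions). It says that a zero $x_0\in\Omega_*$ either has a neighborhood on which $u$ vanishes, or satisfies
\begin{equation}\label{eq:HW}
u(x_0+z)=c_1z^K+c_2\bar z^K+o(|z|^K)\,,\qquad K\geq1\,,\quad(c_1,c_2)\neq(0,0)\,.
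\end{equation}
Since $\Omega_*$ is connected, \eqref{eq:HW} holds at every zero of a superconducting minimizer.

\begin{prop}\label{prop:zero}
If $\Phi(\mu)<\pi$, a superconducting minimizer has no zero in $\Omega_*$, and its phase is single-valued there.
\end{prop}

\begin{proof}
Choose $\theta\in(0,1)$ with $\Phi(\mu)\leq\theta\pi$, and suppose that $u(x_0)=0$. After replacing $(u,\ab,\mu)$ by $(\bar u,-\ab,-\mu)$ if necessary, we have $|c_1|\geq|c_2|$ in \eqref{eq:HW}. When $|c_1|=|c_2|$ the zero need not have a degree, so we perturb it.

Fix $\eta\in C_c^\infty(\{|z|<3\})$ equal to $1$ for $|z|\leq2$. For $\epsilon\in(0,1)$ and small $r>0$, put
\[
\tilde u=u+\epsilon c_1z^K\eta(z/r)\,,\qquad z=x-x_0\,.
\]
Below, $C$ is independent of $\epsilon$ and $r$. The first variation vanishes at a minimizer, so
\begin{equation}\label{eq:excess}
\mathcal E_\mu(\tilde u,\ab)-\E(\mu)\leq C\epsilon^2r^{2K}\,.
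\end{equation}
For fixed $\epsilon$ and $r\to0$, the function $r^{-K}\tilde u(x_0+rz)$ converges uniformly on $\{1\leq|z|\leq2\}$ to
\[
p_\epsilon(z)=(1+\epsilon)c_1z^K+c_2\bar z^K\,.
\]
This polynomial has no zero on that annulus, has winding number $K$, and satisfies
\[
\frac1{2\pi}\int_0^{2\pi}\frac{d\vartheta}{|p_\epsilon(e^{i\vartheta})|^2}=\frac1{(1+\epsilon)^2|c_1|^2-|c_2|^2}\leq\frac1{2\epsilon|c_1|^2}\,.
\]

Let $\psi=\zeta(|z|/r)$, where $\zeta$ is smooth, equals $1$ on $[0,1]$ and vanishes on $[2,+\infty)$. For small $r$ we have $\psi\in\mathcal T(\{\tilde u\neq0\})$. With $\tilde e=\tilde u/|\tilde u|$,
\[
\Big|\int\omega_{\tilde e}\cdot\nabla^\perp\psi\,dx\Big|=2\pi K\,,\qquad
\int\frac{|\nabla\psi|^2}{|\tilde u|^2}\,dx+\int\psi^2\,dx\leq\frac C{\epsilon\,r^{2K}}\,.
\]
Proposition~\ref{prop:cost} and \eqref{eq:excess} now give $(1-\theta)(2\pi K)^2\leq C\epsilon$. This is false for small $\epsilon$, so $u$ has no zero in $\Omega_*$.

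Applied to $u$ itself, \eqref{eq:cost} shows that $\int\omega_e\cdot\nabla^\perp\psi=0$ for all $\psi\in\mathcal T(\Omega_*)$. As in Lemma~\ref{lem:rec}, $\omega_e$ is then a gradient.
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The circulation of $\Fb_\mu$ along a positively oriented Jordan curve $\gamma$ is $\mu(D_\gamma)$. So (1) implies (2) by Lemma~\ref{lem:ring}.

Assume (2). By Lemmas~\ref{lem:borel} and~\ref{lem:alt}, there are two possibilities. If $\mu_1\sim\pm\mu_2$, a gauge transform of $(u,\ab)$ or of $(\bar u,-\ab)$ satisfies \eqref{eq:pw} with equalities. Otherwise, Proposition~\ref{prop:pw} applies to some $\mu_1'\sim\mu_1$, and a gauge transformation gives (3).

Finally, (3) with $\ab=0$ implies (1), and (3) with general $\ab$ implies $\E(\mu_1)\leq\E(\mu_2)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corol:list}]
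Write $\mu_j=H_j\,dx$. The cases $H_1\in\{0,\pm H_2\}$ clearly satisfy statement (2) of Theorem~\ref{thm:main}. The three conditions of the corollary imply
\[
|\mu_1(S)|\leq|\mu_2(S)|\quad\text{and}\quad|\mu_1(S)|+|\mu_2(S)|\leq2\pi
\]
for all $S$, and hence \eqref{eq:cut}.

Conversely, assume that $H_1\preceq H_2$ and $H_1\notin\{0,\pm H_2\}$. Since $Q=\emptyset$, Lemmas~\ref{lem:borel} and~\ref{lem:alt} give \eqref{eq:cut}. Lebesgue's differentiation theorem then gives $|H_1|\leq|H_2|$. By Lyapunov's theorem on non-atomic measures \cite[Thm.~5.5]{R}, the set
\[
\mathcal Z=\{(\mu_1(S),\mu_2(S)):S\text{ Borel}\}\subset\{(x,y):|x|\leq\dt y\}
\]
is convex. A planar convex set that meets a line in one point and has points on both sides of it lies on a line.

If $H_2$ changes sign, we apply this to the line $y=0$ and find that $H_1$ is a multiple of $H_2$. If $\mathcal Z$ had a point with $|y|>2\pi$, we would apply it to one of the lines $y=\pm2\pi$ and find $H_1=0$. Therefore $|y|\leq2\pi$ on $\mathcal Z$, and then $|x|+|y|\leq2\pi$. This is the third condition.
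\end{proof}

\begin{proof}[Proof of Corollary~\ref{corol:mon}]
By Theorem~\ref{thm:main} and Lemma~\ref{lem:borel}, monotonicity for all $V$ is equivalent to the monotonicity of $t\mapsto\dt{t\mu(S)}$ on $[0,1]$ for every Borel set $S$. This holds exactly when $|\mu(S)|\leq\pi$ for every $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3D}]
Sufficiency follows from gauge invariance, complex conjugation and the diamagnetic inequality.

For necessity, Lemma~\ref{lem:ring} gives $\dt{\oint_\gamma\Ab_1}\leq\dt{\oint_\gamma\Ab_2}$ for all smooth simple closed curves. Since $d\geq3$, every piecewise smooth loop is a limit of such curves, with convergence of the circulations. So the inequality holds for all loops. The pairs of circulations along loops with a fixed base point form a subgroup of $\T^2$. Its closure $G$ is contained in $\{(x,y):\dt x\leq\dt y\}$.

The projection $(x,y)\mapsto y$ is thus injective on $G$. Hence $G$ is the graph of a continuous character $y\mapsto ky$, $k\in\Z$, of a closed subgroup of $\T$. If this subgroup is $\T$, small values of $y$ give $|k|\leq1$. If it is cyclic of order $n$, the value $y=2\pi/n$ gives $k\equiv0$ or $k\equiv\pm1$ modulo $n$. In both cases we can take $k\in\{0,1,-1\}$, and all the circulations of $\Ab_1-k\Ab_2$ lie in $2\pi\Z$. This is gauge equivalence.
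\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GL}]
Statement (3) is Proposition~\ref{prop:zero}.

\medskip\noindent{\bf Step 1.} We claim that, for $0\leq t\leq1$,
\begin{equation}\label{eq:formula}
\E(t\mu)=\inf_{(R,Z)}\big(\mathcal S(R)+t^2\|Z\|_R^2\big)\,,
\end{equation}
where $(R,Z)$ runs over the data allowed in Lemma~\ref{lem:rec} for the field $\mu$. The inequality $\leq$ follows from that lemma, since $tZ$ is unwound for $t\mu$.

For $t>0$, take a minimizer of $\mathcal E_{t\mu}$ and apply Proposition~\ref{prop:dom} to its pair \eqref{eq:pair}, with $\mu_1=\mu_2=t\mu$. This proves the inequality $\geq$. It also shows that the infimum is attained, with $R$ equal to the modulus of the given minimizer.

For $t=0$, take $Z=(-\Fb_\mu,0)$ and let $R\to1$ in $H^1(\Omega)$, with $R$ vanishing near $P$. Both sides of \eqref{eq:formula} then equal $-\kappa^2|\Omega|/2$.

By \eqref{eq:formula}, $\E(t\mu)$ is an infimum of non-decreasing affine functions of $t^2$. It is therefore concave, non-decreasing and upper semicontinuous in $t^2$, and hence continuous on $[0,1]$. This proves (1).

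\medskip\noindent{\bf Step 2.} Suppose that $\mathcal E_{t\mu}$ has a superconducting minimizer and that $\E(s\mu)=\E(t\mu)$ for some $s\in[0,t)$. Let $(R,Z)$ attain \eqref{eq:formula} at $t$, with $R\not\equiv0$. Using $(R,Z)$ as a competitor at $s$, we get $Z=0$.

Take $s'\in(s,t)$. Then $\E(s'\mu)=\mathcal S(R)$, so Lemma~\ref{lem:rec} produces a minimizer of $\mathcal E_{s'\mu}$ with modulus $R$. Since $\Phi(s'\mu)<\pi$, Proposition~\ref{prop:zero} gives $R>0$ in $\Omega_*$. Thus the zero pair is unwound for $\mu$ in $\Omega_*$, that is, $\int\psi\,d\mu=0$ for all $\psi\in\mathcal T(\Omega_*)$. Test functions in $C_c^\infty(\Omega_*)$ give $H=0$. Test functions equal to $1$ near one pole or one hole then give $\alpha_q=0$ for all $q$. This contradicts $\mu\neq0$ and proves (2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corol:LP}]
Evenness and periodicity follow from conjugation and gauge invariance. The rest of (1) is Theorem~\ref{thm:GL} with $\mu=\pi\delta_q$.

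If $\E_{\rm AB}(\pi)<0$, then $\E_{\rm AB}<0$ everywhere and all minimizers are superconducting. Otherwise, let $h_c$ be the first zero of $\E_{\rm AB}$ in $[0,\pi]$. It is positive because $\E_{\rm AB}(0)<0$. For $0\leq h<h_c$, the energy is negative and all minimizers are superconducting. For $h_c<h\leq\pi$, we have $\E_{\rm AB}(h)=\E_{\rm AB}(h_c)=0$, so Theorem~\ref{thm:GL}(2) excludes superconducting minimizers. This proves (2).

For (3), let $n$ be the integer nearest to $h/2\pi$. Multiplication by $e^{-in\arg(x-q)}$ reduces the field to $(h-2\pi n)\delta_q$, to which Theorem~\ref{thm:GL}(3) applies. Finally, $\kappa_c$ is non-decreasing on $[0,\pi]$ because $h\mapsto\E(h\delta_q;\kappa)$ is non-decreasing there for every $\kappa$.
\end{proof}

\end{document}
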